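\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\def\la{\langle}
\def\ra{\rangle}
\def\eps{\varepsilon}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\R{\mathbb{R}}
\def\bE{\mathbf{E}}
\def\one{\mathbf{1}}
\def\bW{\boldsymbol{W}}
\def\bfm{\boldsymbol{m}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cK{\mathcal{K}}
\def\cN{\mathcal{N}}
\def\cS{\mathcal{S}}
\def\cW{\mathcal{W}}
\def\cZ{\mathcal{Z}}
\def\fP{\mathfrak{P}}
\def\sM{\mathsf{M}}
\def\sH{\mathsf{H}}
\def\sq{\mathsf{q}}
\def\de{\mathsf{d}}
\def\Law{\mathsf{Law}}
\def\Av{\mathsf{Av}}
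\def\sph{\mathsf{sph}}
\def\str{\mathsf{s}}
\def\tO{\widetilde O}
\def\osc{\operatorname{osc}}

\title[Critical overlap distribution with general couplings]{Overlap distribution of the critical Sherrington--Kirkpatrick model with general couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 82B44; secondary 60K35, 60B20, 82B27.}

\begin{document}

\begin{abstract}
Du and Huang showed that in the Gaussian Sherrington--Kirkpatrick model at $\beta=1$, the quenched law of $N^{1/3}R_{1,2}$ converges to a random measure built from the $\mathsf{Airy}_1$ point process. We determine exactly when this remains true for i.i.d.\ couplings $\xi/\sqrt N$, where $\xi$ has mean zero and variance one: it holds if and only if $t^{8/3}\,\PP(|\xi|>t)\to0$. After an explicit shift of the critical temperature, it holds for every such $\xi$.

Both facts follow from a universality theorem for i.i.d.\ couplings whose law depends on $N$ in an arbitrary way. The theorem assumes no symmetry and no tail bound, only conditions on three moments of $\tanh J$, and it covers the whole window of width $N^{-1/3}$. In particular, the critical L\'evy spin glass has the same Airy limit for every index $\alpha\in(0,2)$.

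The main step is a cubic exponential tail bound for the overlap. We prove it by a cavity computation for a fractional moment in a Gaussian field, combined with hypercontractivity.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Let $P=P_N$ be a probability measure on $\R$. Give each pair $e=\{i,j\}\subset[N]$ an independent coupling $J_e\sim P$, write $\sigma_e=\sigma_i\sigma_j$, and consider the Gibbs measure
\[
 \mu(\sigma)\propto\exp\Big(\sum_e J_e\sigma_e\Big),\qquad \sigma\in\{\pm1\}^N .
\]
The temperature is absorbed into $P$. The Sherrington--Kirkpatrick (SK) model at inverse temperature $\beta$ is the case $P=\cN(0,\beta^2/N)$. We write $\la\cdot\ra$ for the average over independent replicas $\sigma^1,\sigma^2,\dots\sim\mu$, and $R_{a,b}=(\sigma^a,\sigma^b)/N$ for their overlaps. Our subject is the random probability measure
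\[
 \sM_N=\la\delta(N^{1/3}R_{1,2})\ra .
\]
Laws of such measures are compared in $\cW_2$, the $2$-Wasserstein distance whose ground metric is the $2$-Wasserstein distance between measures on $\R$.

For Gaussian couplings at $\beta=1$, Du and Huang \cite[Theorem 1.1]{DH} proved that $\Law(\sM_N)$ converges in $\cW_2$ to the law of an explicit random measure $\fP_0$. They also predicted a limit $\fP_b$ at $\beta=1+bN^{-1/3}$. These measures are recalled in Definition~\ref{d:limit}. Pei \cite{Pei} extended the convergence at $\beta=1$ to couplings $\xi/\sqrt N$ with $\xi$ bounded and symmetric.

We show that the limit depends on $P$ only through the numbers
\[
 c_k=c_k(P)=N\int\tanh^k(J)\,P(\de J),\qquad k=1,2,4 .
\]

\begin{thm}\label{t:main}
Let $(P_N)$ be any sequence of probability measures on $\R$ such that
\begin{equation}\label{e:side}
 -\infty<\liminf c_1\le\limsup c_1<1,\qquad \limsup c_4<1 .
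\end{equation}
\begin{enumerate}[label=(\alph*)]
\item If $N^{1/3}(c_2-1)\to2b\in\R$, then $\Law(\sM_N)\stackrel{\cW_2}{\longrightarrow}\Law(\fP_b)$.
\item If $c_2\to1$ and $N^{1/3}(c_2-1)\to-\infty$, then $N^{2/3}\,\E\la R_{1,2}^2\ra\to0$.
\end{enumerate}
\end{thm}

For the SK model this gives a necessary and sufficient condition.

\begin{cor}\label{c:sk}
Let $\xi$ have mean zero and variance one, and let $P_N=\Law(\beta\xi/\sqrt N)$.
\begin{enumerate}[label=(\alph*)]
\item At $\beta=1$, we have $\Law(\sM_N)\stackrel{\cW_2}{\longrightarrow}\Law(\fP_0)$ if and only if
\begin{equation}\label{e:83}
 \lim_{t\to\infty}t^{8/3}\,\PP(|\xi|>t)=0 .
\end{equation}
\item Let $\beta_N^*$ solve $N\E\tanh^2(\beta_N^*\xi/\sqrt N)=1$. At $\beta=\beta_N^*+bN^{-1/3}$, we have $\Law(\sM_N)\stackrel{\cW_2}{\longrightarrow}\Law(\fP_b)$, with no further condition on $\xi$.
\end{enumerate}
\end{cor}

The theorem also applies to models whose limiting free energy is not that of the SK model.

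\begin{cor}\label{c:levy}
\begin{enumerate}[label=(\alph*)]
\item Let $\alpha\in(0,2)$, let $\xi$ be symmetric with $\PP(|\xi|>t)=t^{-\alpha}$ for $t\ge1$, and let $P_N=\Law(\beta N^{-1/\alpha}\xi)$. If $\beta_N^*$ solves $c_2=1$, then at $\beta=\beta_N^*(1+\frac{2b}{\alpha}N^{-1/3})$ we have $\Law(\sM_N)\stackrel{\cW_2}{\longrightarrow}\Law(\fP_b)$.
\item Let $J_e$ be a copy of $\beta\xi$ with probability $d/N$, and zero otherwise. If $d\,\E\tanh^2(\beta\xi)=1$ and $d\,\E\tanh(\beta\xi)<1$, then $\Law(\sM_N)\stackrel{\cW_2}{\longrightarrow}\Law(\fP_0)$. This includes the antiferromagnet $\xi\equiv-1$ on $G(N,d/N)$, for every $d>1$.
\end{enumerate}
\end{cor}

We now recall the limit, following \cite[Definition 1.5 and \S1.4]{DH}.

\begin{dfn}\label{d:limit}
Let $\chi_1<\chi_2<\cdots$ be the reflected $\mathsf{Airy}_1$ point process. Put $d_k=\chi_k-\chi_1$, $t_k=(3\pi k/2)^{2/3}$, and
\[
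 \Psi(x)=\lim_{n\to\infty}\Big(\sum_{k\le n}\frac1{x+d_k}-\frac2\pi\sqrt{t_n}\Big).
\]
Almost surely $d_k/t_k\to1$ and $\Psi$ is a decreasing bijection $(0,\infty)\to\R$ \cite[Propositions 1.3--1.4]{DH}. Given $b\in\R$, set $\Delta=\Psi^{-1}(b)$ and $a_k=(\Delta+d_k)^{-1}$.

Given $\chi$, let $y_k\sim\cN(0,a_k)$ be independent and let $Y=\sum_k(y_k^2-a_k)$. For each $n\ge0$, the sum $\sum_{k>n}(y_k^2-a_k)$ has a bounded, continuous and positive density $p_n$ \cite[Lemma 2.1]{DH}. The law of $y$ given $Y=0$ is defined by reweighting the law of $(y_k)_{k\le n}$ by $p_n(-\sum_{k\le n}(y_k^2-a_k))/p_0(0)$, for every $n$. Then $\fP_b$ is the law, given $\chi$, of $\sum_ky_k^1y_k^2$, where $y^1,y^2$ are independent samples from this conditional law.
\end{dfn}

The necessity of \eqref{e:83} rests on the following fact.

\begin{ppn}[Proved in \S\ref{ss:singular}]\label{p:singular}
The laws of $\fP_b$, $b\in\R$, are mutually singular, and $\fP_b\ne\delta(0)$ almost surely.
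\end{ppn}

\subsection{Related work}

Talagrand \cite[Chapter 11]{Tal} studied overlaps near $\beta=1$ by the cavity method and conjectured the scale $N^{-1/3}$. Du and Huang proved this scale, with an exponential tail, in \cite{DHF}, and found the limit law in \cite{DH}. Both papers compare the Ising model with the spherical model, using the rotational invariance of Gaussian couplings. Cheng, Liu, Shao and Xu \cite{CLSX} carried the comparison of partition functions to the low-temperature side.

Universality of the limiting SK free energy is classical; see Carmona and Hu \cite{CH}. At criticality, \cite{CLSX} proves universality of the free energy fluctuations when three moments match the Gaussian ones and the fourth is bounded. The work closest to ours is \cite{Pei}. It treats a fixed bounded symmetric law by a mixture interpolation and a fourth-order replica cancellation of Y.-T.~Chen \cite{YTC}. We use the same interpolation. In \cite{Pei} the errors are small because each coupling is $O(N^{-1/2})$, whereas here order $N$ couplings may have size one or larger.

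Diluted and L\'evy spin glasses were introduced in \cite{VB} and \cite{CB}. Their high-temperature phases were analyzed by Guerra and Toninelli \cite{GT} and by Chen, Kim and Sen \cite{CKS}, and the critical condition $c_2=1$ appears in those papers. The division of the couplings into strong and weak ones was used for the L\'evy model by Janzen, Engel and M\'ezard \cite{JEM}.

The Airy process in Theorem~\ref{t:main} is in general not the edge of the matrix $(J_{ij})$. A Wigner matrix has a Tracy--Widom edge exactly when $t^4\PP(|\xi|>t)\to0$ \cite{LY}. For regularly varying tails of index below four, its top eigenvalues are Poissonian \cite{ABP}.

\subsection{Proof ideas: the overlap bound}

Fix $\delta\in(0,1/2)$. We call $P$ \emph{admissible} if
\[
 -\delta^{-1}\le c_1\le1-\delta,\qquad c_4\le1-\delta,\qquad 1-\delta/4\le c_2\le1+\delta^{-1}N^{-1/3}.
\]
The laws in Theorem~\ref{t:main} are admissible for some $\delta$ and all large $N$.

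\begin{thm}\label{t:tail}
For each $D>0$ there are $C,c>0$, depending only on $\delta$ and $D$, such that for all admissible $P$ and all $x\ge0$,
\[
 \E\la\one\{N^{1/3}|R_{1,2}|>x\}\ra\le Ce^{-cx^3}+CN^{-D}.
\]
\end{thm}

Add a Gaussian external field of variance $u/N$. Let $L_u$ be the factor by which it multiplies the partition function, normalized to have mean one, and weight the disorder by $L_u^s$. Informally, a cavity expansion gives, on average,
\[
 (2-s)\la R_{1,3}R_{2,3}\ra+s\la R_{1,4}R_{2,4}\ra\approx u/N+(c_2-1)\la R_{1,2}\ra,
\]
where replicas $1,2,3$ feel the field and replica $4$ does not. If $0\le s<2$, the left side is at least $(2-s)\la R_{1,2}\ra^2$. This bounds the mean overlap in the field, and therefore $\E L_u^s$. If $s>1$, hypercontractivity turns that into a bound on the Laplace transform of $R_{1,2}$ in zero field. We take $s=3/2$.

The error in the expansion is of higher order in the overlaps, so the argument improves any rough bound and can be iterated. Large couplings would make the expansion singular. We therefore remove a whole cluster of large couplings at a time, in place of a single spin.

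\subsection{Proof ideas: comparison of coupling laws}

\begin{thm}\label{t:compare}
Let $f$ be a polynomial in the variables $N^{1/3}R_{a,b}$, $1\le a<b\le n$. If $P,P'$ are admissible and $c_2(P)=c_2(P')$, then
\[
 |\E_P\la f\ra-\E_{P'}\la f\ra|\le C(\delta,f)\,N^{-1/25}.
\]
\end{thm}

Along the mixture $(1-t)P+tP'$, the derivative of $\E\la f\ra$ involves the quantities $N\E\la fq_A^2\ra$, where $q_A$ is the joint overlap of a set $A$ of replicas. The terms with $|A|=2$ cancel because $c_2$ is fixed. The others are of order one. We show that each is asymptotically $\E\la f\ra$ times a number depending only on $|A|$, and this makes them cancel too. Theorem~\ref{t:main} is thereby reduced to Gaussian couplings, where we adapt the argument of \cite{DH}.

\subsection{On the ends of the critical line}

The upper bounds in \eqref{e:side} exclude two degenerations of the critical line $c_2=1$. At $c_1=1$ ferromagnetic order is expected to set in. At $c_4=1$ the relevant couplings are infinitely strong and form a critical random graph. We expect Theorem~\ref{t:main}(a) to persist as long as $1-c_1$ and $1-c_4$ are much larger than $N^{-1/3}$, and other limits to appear at that scale. We do not prove this. We also do not treat $c_1\to-\infty$, or the spherical model with non-Gaussian couplings.

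\subsection{Organization}
\begin{itemize}
\item \S\ref{s:blocks} groups the strong couplings into blocks and proves a rough overlap bound.
\item \S\ref{s:cavity} develops the cavity expansion for one block.
\item \S\ref{s:tail} proves Theorem~\ref{t:tail} and Theorem~\ref{t:main}(b).
\item \S\ref{s:compare} proves Theorem~\ref{t:compare}.
\item \S\ref{s:limit} proves Theorem~\ref{t:main}(a), Proposition~\ref{p:singular} and the corollaries.
\end{itemize}

\section{Blocks of strong couplings}\label{s:blocks}

In \S\S\ref{s:blocks}--\ref{s:compare}, $P$ is admissible, $D\ge1$ is fixed and $N$ is large. Constants may depend on $\delta$, $D$ and fixed data such as the number of replicas, but not on $P$ or $N$. We write $\tO(x)$ for a quantity that is $O(N^\eps x)$ for every $\eps>0$. We write $N^{-\infty}$ for one that is $O(N^{-r})$ for every $r$.

Let $\theta_e=\tanh J_e$, so that $\mu(\sigma)\propto\prod_e(1+\theta_e\sigma_e)$. For a nonempty set $A$ of replica labels, put
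\[
 \sigma_i^A=\prod_{a\in A}\sigma_i^a,\qquad q_A=\frac1N\sum_i\sigma_i^A .
\]
Thus $q_1$ is the magnetization and $q_{12}=R_{1,2}$. We use the notation $c_k$ for all $k\ge1$.

Define $J_*$ by $\tanh^4J_*=(1-\delta)/(1-\delta/2)$. Call $e$ \emph{strong} if $|J_e|>J_*$, and \emph{weak} otherwise. The strong pairs form a graph $G(N,p/N)$ with $p\le c_4/\tanh^4J_*\le1-\delta/2$. Its components are called \emph{blocks}. Let $P^{\mathsf w}$ be the law of $J_e$ given that $e$ is weak, and set
\[
 s_k=N\E[\theta_e^k;\,e\text{ strong}],\qquad w_k=c_k(P^{\mathsf w})=c_k-s_k+O(1/N).
\]
Then $|s_k|\le1-\delta/2$, $w_k=O(1)$ and $w_2\ge\delta/4$.

For $g\in C^2(\R)$ let $\|g\|_*=\osc g+\|g'\|_\infty+\|g''\|_\infty$. Since $|g(J)-g(0)-g'(0)\tanh J|\le C\|g\|_*\tanh^2J$,
\begin{equation}\label{e:smooth}
 \Big|\int g\,\de P-g(0)\Big|+\Big|\int g\,\de P^{\mathsf w}-g(0)\Big|\le\frac{C\|g\|_*}{N}.
\end{equation}

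Let $\cB$ be the $\sigma$-field generated by the blocks and all couplings, strong or weak, inside them. Given $\cB$, the couplings between different blocks are i.i.d.\ with law $P^{\mathsf w}$. Write $\bE=\E[\,\cdot\mid\cB]$ and $\nu=\bE\la\cdot\ra$. For a block $T$, let $\pi_T$ be the Gibbs measure on $\{\pm1\}^T$ of the couplings inside $T$, and define
\[
 \Gamma_{ij}=\pi_T(\sigma_i\sigma_j),\qquad \kappa_k(T)=\sum_{i,j\in T}\Gamma_{ij}^k,\qquad \kappa_k=\frac1N\sum_T\kappa_k(T).
\]

\begin{ppn}\label{p:good}
There are $\ell=O(\log N)$ and $\cG\in\cB$, with $\PP(\cG^c)\le CN^{-D}$, such that on $\cG$:
\begin{enumerate}[label=(\alph*)]
\item every block has at most $\ell$ vertices;
\item $|\kappa_k-(1-s_k)^{-1}|\le N^{-2/5}$ for $1\le k\le\log N$;
\item $\nu(|q_1|\vee|q_{12}|>N^{-1/25})\le e^{-\sqrt N/2}$.
\end{enumerate}
\end{ppn}

For $k\ge3$ we have $|c_k|\le\sqrt{c_2c_4}\le1-\delta/3$. Hence (b) gives, for each fixed $k$,
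\begin{equation}\label{e:mass}
 1-w_k\kappa_k=\frac{1-c_k}{1-s_k}+O(N^{-2/5})\ \ge\
 \begin{cases}\delta/7,&k\ne2,\\-CN^{-1/3},&k=2.\end{cases}
\end{equation}

The proof uses Freedman's inequality \cite{Fre} for a Doob martingale, in the following form. Let $F$ be a function of independent variables $X_e$, and suppose that changing one value $x$ to $x'$ changes $F$ by at most $h(x)+h(x')$. If $0\le h\le B$ and $\sum_e\E h(X_e)^2\le V$, then
\begin{equation}\label{e:freedman}
 \PP(|F-\E F|>t)\le2\exp\big(-ct^2/(V+Bt)\big).
\end{equation}
Let $\cS$ be the $\sigma$-field generated by the strong pairs and their couplings. Let $\pi^\str$ be the Gibbs measure of these couplings alone.

\begin{proof}[Proof of Proposition~\ref{p:good}(a), (b)]
The size of the block of a vertex is dominated by that of a subcritical branching process, so it has an exponential tail. The expected number of families of $m$ disjoint strong cycles is at most $(\sum_{k\ge3}p^k/2k)^m/m!$. Take $\ell=\lceil K\log N\rceil$ with $K$ large. Then the event
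\[
 \cE=\{\text{all blocks have size at most $\ell$, and at most $\ell$ of them contain a strong cycle}\}
\]
has probability at least $1-N^{-D}$. This proves (a).

Let $F=\sum_{|T|\le\ell}\sum_{i,j\in T}\pi^\str(\sigma_i\sigma_j)^k$. Explore the block of vertex $1$, stopping if it exceeds $\ell$ vertices. The exploration can be coupled with a Poisson$(p)$ Galton--Watson tree carrying i.i.d.\ strong couplings, with failure probability $O(\ell^2/N)$. On a tree, the correlation of two spins is the product of the $\theta_e$ on the path between them. So generation $r$ contributes $s_k^r$ in expectation, and $\E F/N=(1-s_k)^{-1}+O(\ell^3/N)$. By \eqref{e:freedman} with $h(J)=3\ell^2\one\{|J|>J_*\}$, we have $|F-\E F|\le N^{0.55}$ with probability $1-N^{-\infty}$.

A correlation is $1$-Lipschitz in each coupling. Thus on $\cE$ we have $|N\kappa_k-F|\le k\ell^2\sum|J_e|$, where the sum is over weak pairs inside blocks. Given $\cS$, this sum has at most $N\ell$ independent bounded terms, each of mean $O(N^{-1/2})$. It is at most $N^{0.55}$ with probability $1-N^{-\infty}$, and (b) follows.
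\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:good}(c)]
We use the standard combination of the second moment method with concentration. Let $\Pi(\sigma)=\prod_{e\text{ weak}}(1+\theta_e\sigma_e)$ and $Z=\pi^\str(\Pi)$, so that $\mu=\Pi\pi^\str/Z$. Put $\tilde\theta_e=(1-1/N)\theta_e$ for strong $e$ and $\tilde\theta_e=\theta_e$ for weak $e$.

On a tree block, the marginal of $\pi^\str$ is $2^{-|T|}\prod(1+\theta_e\sigma_e)$. On any other block it is at most one. For strong $e$, the factor $1+\tilde\theta_e\sigma_e$ is at least $(1-1/N)(1+\theta_e\sigma_e)$ and at least $1/N$. On $\cE$, the blocks with cycles contain at most $\ell^2$ vertices and $\ell^3$ strong pairs. Therefore
\[
 \one_\cE\,\pi^\str(\sigma)\Pi(\sigma)\le e^{\sqrt N}\,2^{-N}\prod_e(1+\tilde\theta_e\sigma_e).
\]
Since $N\E\tilde\theta_e^k=c_k+O(1/N)$ for $k=1,2$, the inequality $1+x\le e^x$ gives
\[
 \E\prod_e(1+\tilde\theta_e\sigma_e^1)\le Ce^{Nc_1q_1^2/2},\qquad
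 \E\prod_e(1+\tilde\theta_e\sigma_e^1)(1+\tilde\theta_e\sigma_e^2)\le Ce^{N(c_1q_1^2+c_1q_2^2+c_2q_{12}^2)/2}.
\]
For uniform spins, $q_1$ and $q_{12}$ take each value $x$ with probability at most $e^{-N(x^2/2+x^4/12)}$. Also $N(c_2-1)x^2/2-Nx^4/24\le CN^{1/3}$. So for $m,r\ge0$,
\begin{align}
 \E\big[\one_\cE Z\la\one\{|q_1|>m\}\ra\big]&\le e^{2\sqrt N-\delta Nm^2/2},\label{e:first}\\
 \E\big[\one_\cE Z^2\la\one\{|q_1|,|q_2|\le m,\ |q_{12}|\ge r\}\ra\big]&\le e^{2\sqrt N+Nm^2-Nr^4/24}.\label{e:second}
\end{align}

Let $Z'=\pi^\str(\Pi\one\{|q_1|\le N^{-1/4}\})$. On $\cE$ we have $\pi^\str(q_1^2)\le\ell/N$ and $\E[\Pi\mid\cS]=\exp(Nw_1q_1^2/2+O(1))$. Hence $\E[Z'\mid\cS]\ge e^{-C\sqrt N}$. By \eqref{e:second} with $r=0$ and Markov's inequality, $\E[Z'^2\mid\cS]\le e^{4\sqrt N}$ on $\cE$, apart from an event of probability $e^{-\sqrt N}$. When both bounds hold, the Paley--Zygmund inequality gives $\PP(Z\ge e^{-C\sqrt N}\mid\cS)\ge e^{-C\sqrt N}$.

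Given $\cS$, inequality \eqref{e:freedman} applies to $\log Z$ with $h(J)=2|J|$, $B=2J_*$ and $V=O(N)$. Its upper tail forces $\E[\log Z\mid\cS]\ge-CN^{3/4}$. Its lower tail then gives, with a larger $C$,
\[
 \PP(\cE,\ \log Z<-CN^{3/4})\le3e^{-\sqrt N}.
\]
Take $m=N^{-1/10}$ and $r=N^{-1/25}$ in \eqref{e:first} and \eqref{e:second}. As $N^{3/4}\ll Nm^2\ll Nr^4$, we obtain
\[
 \E\big[\one_\cE\la\one\{|q_1|\vee|q_{12}|>N^{-1/25}\}\ra\big]\le4e^{-\sqrt N}.
\]
Markov's inequality completes the proof.
\end{proof}

\section{Cavity expansion for a block}\label{s:cavity}

In this section and the next we condition on $\cB$ and assume that $\cG$ holds. The aim here is Proposition~\ref{p:cavity}, which describes the effect of one block on the rest of the system.

\subsection{Replicas in a Gaussian field}

Let $g_1,\dots,g_N$ be independent standard Gaussians, and let $\bE$ average over them too. For $u\ge0$ set
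\[
 \mathsf e_i=\exp\Big(\sqrt{u/N}\,g_i\sigma_i-\frac u{2N}\Big),\qquad L_u=\Big\la\prod_i\mathsf e_i\Big\ra .
\]
We use two kinds of replicas. A \emph{free} replica (kind $0$) has law $\mu$. A \emph{driven} replica (kind $1$) has law $\mu\prod_i\mathsf e_i/L_u$. Let $\la\cdot\ra_u$ denote the average over independent replicas of prescribed kinds, and put
\[
 \nu_u(F)=\bE\big[L_u^{3/2}\la F\ra_u\big],\qquad \psi(u)=\nu_u(1)\ge1 .
\]
Note that $\nu_0=\nu$.

Our induction hypothesis involves parameters $cN^{2/5}\le\lambda\le N^{2/5}$ and $N^{-3/10}\le\rho\le2N^{-1/25}$, where $c>0$ is a constant. It reads
\[
 \sH(\lambda,\rho):\qquad \nu(e^{\lambda q_1})\le e^{\lambda\rho}\quad\text{and}\quad\nu(e^{\lambda q_{12}})\le e^{\lambda\rho}.
\]
Proposition~\ref{p:good}(c) gives $\sH(N^{2/5},2N^{-1/25})$. We always have $\lambda/N\le\rho^2$ and $\lambda\rho\ge cN^{1/10}$.

Assume $\sH(\lambda,\rho)$. Each $q_A$ is symmetric under $\nu$, and for $|A|\ge2$,
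\[
 \la q_A^{2k}\ra=N^{-2k}\sum_{i_1,\dots,i_{2k}}\la\sigma_{i_1}\cdots\sigma_{i_{2k}}\ra^{|A|}\le\la q_{12}^{2k}\ra .
\]
So $\nu(e^{\pm\lambda q_A})\le e^{\lambda\rho}$ for every $A$. Now let $E$ be an event involving $m$ replicas, of which $k\ge2$ are driven, and let $u\le\lambda/m^2$. By Jensen's and H\"older's inequalities,
\[
 \nu_u(E)\le\big(\bE L_u^k\la\one_E\ra_u\big)^{3/(2k)}
 =\nu\Big(\one_E\exp\Big(u\sum_{a<b\text{ driven}}q_{ab}\Big)\Big)^{3/(2k)}\le\big(\nu(E)e^{\lambda\rho}\big)^{3/(4k)} .
\]
In particular $\psi(u)\le e^{\lambda\rho}$, and for every $K'$ there is $K$ such that
\begin{equation}\label{e:rare}
 \nu_u\Big(\max_{\emptyset\ne A\subset[m]}|q_A|>K\rho\Big)\le e^{-K'\lambda\rho}.
\end{equation}

\subsection{Removing a block}

Fix a block $T$, and write $S_A=\sum_{i\in T}\sigma_i^A$ and $\bar q_A=q_A-S_A/N$. The \emph{boundary variables} are the couplings between $T$ and $T^c$, together with $(g_i)_{i\in T}$. Let $\bE_T$ average over them.

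Delete the boundary couplings and the factors $\mathsf e_i$, $i\in T$. Denote the resulting versions of $\la\cdot\ra_u$, $L_u$, $\nu_u$ by $\la\cdot\ra_T$, $L_T$, $\nu_{u,T}$. Under $\la\cdot\ra_T$, the restriction of each replica to $T$ has law $\pi_T$ and is independent of everything else.

\begin{ppn}\label{p:cavity}
Assume $\sH(\lambda,\rho)$. Let $F$ be a function of $n$ replicas of any kinds, let $u\le\lambda/(n+4)^2$, and suppose that $\nu_u(F^2)\le e^{2\lambda\rho}$. Then
\begin{equation}\label{e:cav0}
 \nu_u(F)=\nu_{u,T}(F)+\tO(\rho)\,\nu_u(|F|)+N^{-\infty}.
\end{equation}
If $F$ does not depend on the spins in $T$, then for nonempty $A\subset[n]$,
\begin{align}
 \nu_u(F)&=\nu_{u,T}(F)+\tO(\rho^2)\,\nu_u(|F|)+N^{-\infty},\label{e:cav1}\\
 \nu_u(S_AF)&=w_{|A|}\kappa_{|A|}(T)\,\nu_u(q_AF)+\tO(\rho^2)\,\nu_u(|F|)+N^{-\infty}.\label{e:cav2}
\end{align}
\end{ppn}

The condition on $F$ holds whenever $|F|\le N^C$. To prepare the proof, define
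\[
 V_0=\prod_{i\in T,\,j\notin T}(1+\theta_{ij}\sigma_i\sigma_j),\qquad V_1=V_0\prod_{i\in T}\mathsf e_i .
\]
For a replica $a$ of kind $k$, put $V^a=V_k(\sigma^a)$ and $\zeta_k=\la V^a\ra_T$. Then $L_u=L_T\zeta_1/\zeta_0$. Suppose $n_k$ of the $n$ replicas have kind $k$. For any $F$ not involving the boundary variables,
\begin{equation}\label{e:density}
 \nu_u(F)=\nu_{u,T}(F\cD),\qquad \cD=\bE_T\Big[\zeta_1^{3/2-n_1}\zeta_0^{-3/2-n_0}\prod_{a\le n}V^a\Big].
\end{equation}
For any fixed set $I$ of replicas, independence of the boundary variables gives
\begin{equation}\label{e:product}
 \bE_T\prod_{a\in I}V^a=\exp\Big(\sum_{\emptyset\ne B\subset I}h_BS_B+O(\ell/N)\Big),\quad
 h_B=w_{|B|}\bar q_B+\frac uN\one\{B\text{ is a driven pair}\}.
\end{equation}

For weak couplings and any real $r$, we have $\E(1\pm\theta)^r\le1+C_r/N$. Since $\ell=O(\log N)$, Jensen's and H\"older's inequalities give the crude bounds
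\begin{equation}\label{e:crude}
 \bE_T(V^a)^r+\bE_T\zeta_k^r\le N^{C_r},\qquad N^{-C}\le\cD\le N^C .
\end{equation}
The next lemma improves the bound on $\zeta_k$.

\begin{lem}\label{l:negative}
Let $\mu'$ be a fixed probability measure on $\{\pm1\}^{T^c}$ with
\begin{equation}\label{e:spread}
 \mu'^{\otimes2}\big(|\bar q_1|\vee|\bar q_{12}|>N^{-1/30}\big)\le4e^{-\log^2N}.
\end{equation}
For each fixed real $r$, every $\sigma_T$ and $k\in\{0,1\}$, we have $\bE_T[\mu'(V_k(\sigma_T,\cdot))^r]\le2$ for large $N$.
\end{lem}

\begin{proof}
The factor $\prod_{i\in T}\mathsf e_i$ is independent of $V_0$, and its $r$th moment is $1+o(1)$. So it suffices to prove the bound $1+o(1)$ for $k=0$.

Write $V_0=\prod_{m\le|T|}v_m$, where $v_m$ collects the factors at the $m$th vertex of $T$. Let $\mu_m\propto v_1\cdots v_m\mu'$ and $z_m=\mu_{m-1}(v_m)$, so that $\mu'(V_0)=\prod z_m$. As in \eqref{e:crude}, $\bE_T\mu_m^{\otimes2}\le N^C\mu'^{\otimes2}$. Hence with probability $1-N^{-\infty}$, every $\mu_m$ satisfies
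\begin{equation}\label{e:balanced}
 \mu_m^{\otimes2}(|\bar q_1|+|\bar q_{12}|)\le3N^{-1/30}.
\end{equation}

Condition on $v_1,\dots,v_{m-1}$. By Jensen's inequality, all positive and negative moments of $z_m$ are bounded. If $\mu_{m-1}$ satisfies \eqref{e:balanced}, then \eqref{e:product} for a single vertex shows that the first two moments of $z_m$ are $1+O(N^{-1/30})$. In that case the Cauchy--Schwarz inequality bounds the $r$th moment by $1+CN^{-1/60}$. Multiplying over $m$, and using \eqref{e:crude} when \eqref{e:balanced} fails, we get
\[
 \bE_T\prod_mz_m^r\le(1+CN^{-1/60})^\ell+N^{-\infty}=1+o(1).\qedhere
\]
\end{proof}

Add four auxiliary replicas, two of each kind, to the given $n$. Let $Q$ be the maximum of $|\bar q_B|$ over nonempty $B\subset[n+4]$. Let $\Omega$ be the event that the $\la\cdot\ra_T$-probability of $\{Q>K\rho\}$, taken over the auxiliary replicas only, is at most $e^{-\log^2N}$. This event involves neither the boundary variables nor the spins in $T$. By \eqref{e:rare}, \eqref{e:crude} and Markov's inequality, we can fix $K$ so that
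\begin{equation}\label{e:Omega}
 \nu_u(\Omega^c)+\nu_{u,T}(\Omega^c)\le e^{-4\lambda\rho}.
\end{equation}

\begin{lem}\label{l:density}
On $\Omega$ we have $\cD=1+\sum_{\emptyset\ne B\subset[n]}w_{|B|}\bar q_BS_B+\tO(\rho^2)$. The same is true if $\pi_T$ is replaced by any measure invariant under $\sigma_T\mapsto-\sigma_T$.
\end{lem}

\begin{proof}
On $\Omega$, the marginals on $T^c$ of both kinds of replica satisfy \eqref{e:spread}. Lemma~\ref{l:negative} and Jensen's inequality give $\bE_T\zeta_k^r\le2$ for each fixed $r$ with $|r|\ge1$. So for any $\eps>0$, both $\zeta_k$ lie in $[N^{-\eps},N^\eps]$ outside an event of probability $N^{-\infty}$. By \eqref{e:crude}, that event contributes $N^{-\infty}$ to each expectation below. Outside it, with $\eta_k=\zeta_k-1$ and fixed exponents $r_0,r_1$,
\begin{equation}\label{e:taylor}
 \zeta_1^{r_1}\zeta_0^{r_0}=1+r_1\eta_1+r_0\eta_0+O(N^{C\eps})(\eta_1^2+\eta_0^2).
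\end{equation}

For $r=0,1,2$, represent $\zeta_k^r$ by $r$ auxiliary replicas, apply \eqref{e:product}, and expand the exponential to first order. If $B$ contains an auxiliary replica, then $S_B$ averages to zero by flip invariance. Since $u/N\le\rho^2$,
\[
 \bE_T\Big[\zeta_k^r\prod_{a\le n}V^a\Big]=1+\sum_{\emptyset\ne B\subset[n]}w_{|B|}\bar q_BS_B+\tO(\rho^2).
\]
The main term does not depend on $r$. Taking first and second differences in $r$ shows that $\bE_T[\eta_k\prod V^a]$ and $\bE_T[\eta_k^2\prod V^a]$ are $\tO(\rho^2)$. Now insert \eqref{e:taylor} into \eqref{e:density}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:cavity}]
By \eqref{e:Omega}, \eqref{e:crude} and the Cauchy--Schwarz inequality, replacing $F$ by $F\one_\Omega$ changes each term by $N^{-\infty}$. On $\Omega$ we have $|\bar q_B|\le K\rho$ for $B\subset[n]$, and so $\cD=1+\tO(\rho)$. This gives \eqref{e:cav0}.

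Under $\pi_T^{\otimes n}$, flip invariance shows that $S_B$ has mean zero and that $S_AS_B$ has mean $\one\{A=B\}\kappa_{|A|}(T)$. Lemma~\ref{l:density} now gives \eqref{e:cav1}. It also gives \eqref{e:cav2} with $\nu_{u,T}(\bar q_AF)$ in place of $\nu_u(q_AF)$. On $\Omega$, these two differ by $\tO(\rho^2)\nu_u(|F|)$.
\end{proof}

\section{The overlap bound}\label{s:tail}

We show that $\sH(\lambda,\rho)$ implies the same hypothesis with a smaller $\rho$. Both lemmas of this section assume $\sH(\lambda,\rho)$. The first says that only the two-replica overlaps can be as large as $\rho$.

\begin{lem}\label{l:multi}
\begin{enumerate}[label=(\alph*)]
\item If $|A|\ne2$ and $u\le\lambda/(|A|+4)^2$, then $\nu_u(q_A^2)=\tO(\rho^4+N^{-1})\psi(u)$ for replicas of any kinds.
\item For $0\le t\le\lambda/2$, we have $\log\nu(e^{tq_1})=\tO(t\rho^2)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $q_A=N^{-1}\sum_TS_A$ and apply \eqref{e:cav2} to each block with $F=\bar q_A$. Since $|q_A-\bar q_A|\le\ell/N$,
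\[
 (1-w_{|A|}\kappa_{|A|})\,\nu_u(q_A^2)=\tO(N^{-1})\psi(u)+\tO(\rho^2)\,\nu_u(|q_A|).
\]
Part (a) follows from \eqref{e:mass} and the Cauchy--Schwarz inequality.

For (b), take $u=0$ and $F=e^{t\bar q_1}=(1+\tO(\rho^2))e^{tq_1}$. The same computation gives
\[
 (1-w_1\kappa_1)\,\nu(q_1e^{tq_1})=\tO(\rho^2)\,\nu(e^{tq_1}).
\]
Use \eqref{e:mass} and integrate in $t$.
\end{proof}

From now on in this section, replicas $1,2,3$ are driven. Let $\sq(u)=\nu_u(q_{12})/\psi(u)\ge0$.

\begin{lem}\label{l:key}
For $0\le u\le\lambda/100$,
\[
 (1-w_2\kappa_2)\,\sq(u)+\tfrac12w_2^2\,\sq(u)^2\le\kappa_2u/N+\tO(\rho^{5/2}).
\]
\end{lem}

\begin{proof}
Fix a block $T$. Then
\[
 \nu_u(S_{12})=\bE\big[L_T^{3/2}X\zeta_1^{-1/2}\zeta_0^{-3/2}\big],\qquad X=\la S_{12}V^1V^2\ra_T=\sum_{i\in T}\la\sigma_i^1V^1\ra_T^2\ge0 .
\]
Define $Q$ as before, with $n=2$. As in \eqref{e:Omega}, at a cost $N^{-\infty}$ we may restrict to disorder for which $\la\one\{Q>K\rho\}\ra_T\le e^{-\log^2N}$, where now all six replicas are averaged.

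For $r=0,1,2$, compute $\bE_T[X\zeta_k^r]$ from \eqref{e:product}, expanding to second order. The term of order zero vanishes. The term of order one is $\kappa_2(T)\la h_{12}\ra_T$. At order two, $S_{12}S_BS_{B'}$ has mean zero under $\pi_T$ unless $B\triangle B'=\{1,2\}$.

Suppose that $B\triangle B'=\{1,2\}$ and $|B|=|B'|=2$. Then the two sets are $\{1,a\}$ and $\{2,a\}$ for one of the $r$ auxiliary replicas $a$, and the mean is
\[
 \sum_{i,j,l\in T}\Gamma_{ij}\Gamma_{jl}\Gamma_{li}=\operatorname{tr}\Gamma^3\ge|T|.
\]
The inequality holds because $\Gamma$ is positive semidefinite with trace $|T|$. In every other case one of the two sets does not have size two. Since $N^{-1}\le\rho^3$, we conclude that
\begin{equation}\label{e:secondorder}
 \bE_T[X\zeta_k^r]=\kappa_2(T)\la h_{12}\ra_T+r\,w_2^2\operatorname{tr}(\Gamma^3)\,\tau_k+\tO(\mathsf r).
\end{equation}
Here $\tau_k=\la\bar q_{1a}\bar q_{2a}\ra_T$ for $a$ of kind $k$, and $\mathsf r=\rho^3+\rho\sum_{|B|\in\{1,3,4\}}\la|\bar q_B|\ra_T$. We have $\tau_k\ge0$, because replicas $1$ and $2$ are independent with the same law.

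The main term of \eqref{e:secondorder} is affine in $r$. Hence $\bE_T[X\eta_k]=w_2^2\operatorname{tr}(\Gamma^3)\tau_k+\tO(\mathsf r)$ and $\bE_T[X\eta_k^2]=\tO(\mathsf r)$. Multiply \eqref{e:taylor}, with $(r_1,r_0)=(-\frac12,-\frac32)$, by $X\ge0$. Discarding the term with $\tau_0$, we find
\[
 \bE_T\big[X\zeta_1^{-1/2}\zeta_0^{-3/2}\big]\le\kappa_2(T)\big(w_2\la\bar q_{12}\ra_T+u/N\big)-\tfrac12w_2^2|T|\,\tau_1+\tO(\mathsf r).
\]

Multiply by $L_T^{3/2}$, take expectations, and return from $\nu_{u,T}$ to $\nu_u$ by \eqref{e:cav1} and \eqref{e:rare}. By Lemma~\ref{l:multi}(a) and $N^{-1/2}\le\rho^{3/2}$, the term $\mathsf r$ contributes $\tO(\rho^{5/2})\psi(u)$. Summing over blocks and dividing by $N$ gives
\[
 \nu_u(q_{12})\le w_2\kappa_2\,\nu_u(q_{12})+\kappa_2\frac uN\psi(u)-\tfrac12w_2^2\,\nu_u(q_{13}q_{23})+\tO(\rho^{5/2})\psi(u).
\]
Finally, conditioning on replica $3$ shows that $\la q_{13}q_{23}\ra_u\ge\la q_{12}\ra_u^2$. By Jensen's inequality, $\nu_u(q_{13}q_{23})\ge\psi(u)\sq(u)^2$.
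\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tail}]
Gaussian integration by parts gives $\psi'(u)=\frac38\nu_u(q_{12})$, that is, $(\log\psi)'=\frac38\sq$.

Fix the couplings and regard $L_u$ as a function of $g$. The Ornstein--Uhlenbeck operator with correlation $2^{-1/2}$ maps $L_u$ to $L_{u/2}$. By Nelson's hypercontractive inequality \cite{Nel}, it is a contraction from $L^{3/2}$ to $L^2$. Since $\E_gL_{u/2}^2=\la e^{uq_{12}/2}\ra$, with the average taken in zero field,
\[
 \la e^{3uq_{12}/8}\ra\le\la e^{uq_{12}/2}\ra^{3/4}\le\E_gL_u^{3/2}.
\]
Averaging over the couplings, we obtain
\begin{equation}\label{e:hyper}
 \log\nu(e^{tq_{12}})\le\log\psi(8t/3)\le t\max_{u\le8t/3}\sq(u).
\end{equation}

Under $\sH(\lambda,\rho)$, Lemma~\ref{l:key} and \eqref{e:mass} give $\sq(u)\le C(N^{-1/3}+\sqrt{u/N})+\rho^{6/5}$. Therefore
\begin{equation}\label{e:laplace}
 \log\nu(e^{tq_{12}})\le Ct\big(N^{-1/3}+\sqrt{t/N}\big)+t\rho^{6/5},\qquad 0\le t\le\lambda/300 .
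\end{equation}
Together with Lemma~\ref{l:multi}(b), this yields $\sH(\lambda/300,\,CN^{-3/10}+\rho^{6/5})$. We start from $\rho=2N^{-1/25}$. After a bounded number of steps,
\begin{equation}\label{e:final}
 \sH(\lambda,\rho)\text{ holds with }\lambda\asymp N^{2/5}\text{ and }\rho\asymp N^{-3/10}.
\end{equation}

Now $\rho^{6/5}\le N^{-1/3}$. Use \eqref{e:laplace} with $t=\eps x^2N^{1/3}$, where $\eps$ is a small constant. This gives
\begin{equation}\label{e:condtail}
 \nu(N^{1/3}|q_{12}|>x)\le Ce^{-cx^3},\qquad 0\le x\le N^{1/30}.
\end{equation}
For larger $x$ the left side is $N^{-\infty}$. Adding $\PP(\cG^c)$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(b)]
Here \eqref{e:mass} gives $N^{1/3}(1-w_2\kappa_2)\to\infty$. By Lemma~\ref{l:key} and \eqref{e:final}, we have $\sq(u)=o(N^{-1/3})$ uniformly for $u\le3N^{1/3}$. Then \eqref{e:hyper} shows that $\nu(\cosh(N^{1/3}q_{12}))\to1$, uniformly on $\cG$. The event $\cG^c$ contributes $O(N^{2/3-D})$ to $N^{2/3}\E\la R_{1,2}^2\ra$.
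\end{proof}

\section{Comparison principle for coupling laws}\label{s:compare}

In this section $u=0$, and $\rho\asymp N^{-3/10}$ is as in \eqref{e:final}. The word \emph{polynomial} means a fixed polynomial in the variables $N^{1/3}q_{ab}$. On $\cG$, every polynomial has bounded moments under $\nu$, by \eqref{e:condtail}. Given a block $T$, let $\bar f$ be the polynomial $f$ evaluated at $N^{1/3}\bar q_{ab}$. Then $\|f-\bar f\|_{L^2(\nu)}=\tO(N^{-2/3})$.

Call a pair \emph{crossing} if its ends lie in different blocks. We write
\[
 \Av[Y_e]=\frac1N\sum_{e\text{ crossing}}\bE Y_e,\qquad m_e=\la\sigma_e\ra,\qquad \sigma_e^A=\prod_{a\in A}\sigma_e^a .
\]

\subsection{Decorrelation of multi-overlaps}

The following two lemmas hold on $\cG$.

\begin{lem}\label{l:decor}
For each $k\ge1$ with $k\ne2$ there is a $\cB$-measurable $\gamma_k=O(1)$ such that, for every polynomial $f$ and every set $A$ of $k$ replicas,
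\[
 \Av\big[\la f\sigma_e^A\ra\big]=\gamma_k\,\nu(f)+\tO(N^{-1/10}).
\]
\end{lem}

\begin{proof}
By Lemma~\ref{l:multi}(a), both $q_A$ and $\bar q_A$ have norm $\tO(N^{-1/2})$ in $L^2(\nu)$. For each block $T$, this bound, \eqref{e:cav2} and \eqref{e:cav0} give in turn
\begin{align*}
 \nu(fS_Aq_A)&=\nu(S_A\bar f\bar q_A)+N^{-1}\nu(fS_A^2)+\tO(N^{-7/6}),\\
 \nu(S_A\bar f\bar q_A)&=w_k\kappa_k(T)\,\nu(fq_A^2)+\tO(N^{-11/10}),\\
 \nu(fS_A^2)&=\kappa_k(T)\,\nu(f)+\tO(\rho).
\end{align*}
Summing over blocks, we get $(1-w_k\kappa_k)N\nu(fq_A^2)=\kappa_k\nu(f)+\tO(N^{-1/10})$. On the other hand,
\[
 2\Av\big[\la f\sigma_e^A\ra\big]=N\nu(fq_A^2)-\frac1N\sum_T\nu(fS_A^2).
\]
The claim follows with $2\gamma_k=w_k\kappa_k^2/(1-w_k\kappa_k)$, which is bounded by \eqref{e:mass}.
\end{proof}

\begin{lem}\label{l:frozen}
For each fixed $r>0$ and every crossing pair $e$, we have $\bE(1-|m_e|)^{-r}\le C$.
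\end{lem}

\begin{proof}
Let $e=\{i,j\}$ with $i\in T$ and $j\notin T$. Under $\la\cdot\ra_T$, the spin $\sigma_j$ is uniform and independent of $\sigma_T$. Hence $1\pm m_e=\zeta^\pm/\zeta_0$, where $\zeta^\pm$ is the $\la\cdot\ra_T$-mean of $V_0$ given $\sigma_j=\pm\sigma_i$.

Conditioning the marginal on $T^c$ on the value of $\sigma_j$ multiplies it by at most two. So with probability $1-N^{-\infty}$, this marginal and its two conditioned versions satisfy \eqref{e:spread}. In that case Lemma~\ref{l:negative} and Jensen's inequality bound all moments of $\zeta_0$ and $1/\zeta^\pm$. Otherwise we use the crude bound \eqref{e:crude}, which holds for $\zeta^\pm$ as well.
\end{proof}

\subsection{Interpolation}

\begin{proof}[Proof of Theorem~\ref{t:compare}]
The mixture $P_t=(1-t)P+tP'$ is admissible for $t\in[0,1]$. We apply the preceding constructions to $P_t$. Let $\phi_e(J)$ be the value of $\la f\ra$ when $J_e$ is set to $J$, and define
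\[
 G_e(x)=\int\phi_e(x+J)\,(P'-P)(\de J).
\]
These functions do not depend on $J_e$. Therefore
\[
 \frac{\de}{\de t}\E_{P_t}\la f\ra=\sum_e\E\,G_e(0)=(1-p/N)^{-1}\,\E\sum_{e\text{ weak}}G_e(0).
\]
Choose $D$ so large, depending on $f$, that $\cG^c$ contributes $O(1/N)$. It remains to show that $\sum_{e\text{ weak}}\bE G_e(0)=\tO(N^{-1/20})$ on $\cG$.

\smallskip
\emph{Pairs inside a block.} Let $e\subset T$ and $\Phi(J)=\bE\phi_e(J)$. Changing $J_e$ changes only $\pi_T$, which remains flip invariant. By Lemma~\ref{l:density}, \eqref{e:crude} and \eqref{e:Omega},
\[
 \Phi(J)=\nu_{0,T}(\bar f)+\tO(\rho)\qquad\text{uniformly in }J\in\R .
\]
The main term does not depend on $J$, so $\osc\Phi=\tO(\rho)$. The same estimate for $f^2$ shows that $\bE\la|f|\ra$ is bounded uniformly in $J$. Hence $\|\Phi'''\|_\infty\le C$. The Landau--Kolmogorov inequality $\|\Phi^{(j)}\|_\infty\le C(\osc\Phi)^{1-j/3}\|\Phi'''\|_\infty^{j/3}$, for $j=1,2$, gives $\|\Phi\|_*=\tO(N^{-1/10})$. By \eqref{e:smooth}, $\bE G_e(0)=\tO(N^{-11/10})$. There are at most $N\ell$ such pairs, so together they contribute $\tO(N^{-1/10})$.

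\smallskip
\emph{Crossing pairs.} Adding $J$ to the coupling $J_e$ multiplies $\mu$ by $1+v(\sigma_e-m_e)$, where $v=\theta/(1+\theta m_e)$ and $\theta=\tanh J$. Thus
\begin{equation}\label{e:edge}
 \phi_e(J_e+J)=\la f\ra+\sum_{\emptyset\ne A\subset[n]}v^{|A|}U_{A,e},\qquad U_{A,e}=\Big\la f\prod_{a\in A}(\sigma_e^a-m_e)\Big\ra .
\end{equation}

We first replace $G_e(0)$ by $G_e(J_e)$. Conditioning each replica on $\sigma_e$ shows that $\phi_e(J)$ is a polynomial of degree at most $n$ in $\tanh(J+h)$, for some real $h$. So each of its derivatives is $O(\osc\phi_e)$, and \eqref{e:smooth} gives $\|G_e\|_*\le CN^{-1}\osc\phi_e$. Since $J_e\sim P^{\mathsf w}$ is independent of $G_e$, a second use of \eqref{e:smooth} gives
\[
 |\bE[G_e(J_e)-G_e(0)]|\le CN^{-2}\,\bE\osc\phi_e\le CN^{-2}\sum_{A\ne\emptyset}\big(\bE U_{A,e}^2\big)^{1/2}.
\]
The last step uses \eqref{e:edge}, the bound $|v|\le(1-|m_e|)^{-1}$ and Lemma~\ref{l:frozen}.

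Expand the product in $U_{A,e}$ and represent each factor $m_e$ by a new replica. Then $U_{A,e}^2$ is a signed sum of terms $\la(f\otimes f)\sigma_e^B\ra$ with $|B|=2|A|$. Here $f\otimes f$ is the product of two copies of $f$ on disjoint sets of replicas. Summing over all $i,j\in[N]$ turns $\sigma_e^B$ into $N^2q_B^2$. Hence $\sum_e\bE U_{A,e}^2=O(N^2\rho^2)$, and the replacement costs $O(\rho)$ in total.

Next, Taylor's formula gives
\[
 v^k=\theta^k\sum_{r=0}^3\binom{-k}{r}(\theta m_e)^r+O\big(\theta^2m_e^4(1-|m_e|)^{-k}\big).
\]
Write $\dot c_k=c_k(P')-c_k(P)$. Integrating \eqref{e:edge} against $P'-P$, we obtain
\begin{equation}\label{e:crossing}
\begin{split}
 \sum_{e\text{ crossing}}\bE G_e(J_e)={}&\sum_{A\ne\emptyset}\sum_{r=0}^3\binom{-|A|}{r}\dot c_{|A|+r}\,\Av[m_e^rU_{A,e}]\\
 &+\sum_{A\ne\emptyset}O\Big(\Av\big[m_e^4(1-|m_e|)^{-n}|U_{A,e}|\big]\Big).
\end{split}
\end{equation}

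The terms with $|A|+r=2$ vanish, since $\dot c_2=0$. In the other terms, $m_e^rU_{A,e}$ is a sum of $2^{|A|}$ quantities $\pm\la f\sigma_e^B\ra$. All have $|B|=|A|+r$, and the signs add up to zero. By Lemma~\ref{l:decor}, $\Av[m_e^rU_{A,e}]=\tO(N^{-1/10})$.

The same reasoning, applied to $f\otimes f$ and to the constant $1$, gives $\Av[m_e^4U_{A,e}^2]=\tO(N^{-1/10})$ and $\Av[m_e^4]=O(1)$. By Lemma~\ref{l:frozen}, we may replace $(1-|m_e|)^{-n}$ by $N^\eps$ at a cost $N^{-\infty}$. The Cauchy--Schwarz inequality then bounds the second line of \eqref{e:crossing} by $\tO(N^{-1/20})$.
\end{proof}

\section{Identification of the limit}\label{s:limit}

\subsection{Gaussian couplings}

We need the following extension of \cite[Theorem 1.1]{DH} as an input. Its proof is the sphere-to-cube argument of \cite{DHF,DH}, with a spectral cutoff added to allow $b>0$. A related localization estimate appears in \cite{CLSX}.

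\begin{ppn}\label{p:gauss}
Let $P_N=\cN(0,\beta^2/N)$ with $N^{1/3}(\beta-1)\to b$. Then $\sM_N$ converges in law to $\fP_b$, for the weak topology on measures.
\end{ppn}

\begin{proof}
Let $\bW$ be a GOE matrix with off-diagonal variance $1/N$ and eigenvalues $\lambda_1\ge\dots\ge\lambda_N$. Put $H(x)=\frac12(\bW x,x)$. Let $Z$ and $Z^\sph$ be the averages of $e^{\beta H}$ over the cube and over the sphere of radius $\sqrt N$. Let $\la\cdot\ra^\sph$ and $\sM_N^\sph$ be the spherical analogues of $\la\cdot\ra$ and $\sM_N$.

\smallskip
\emph{Step 1: the sphere.} Put $d_{N,k}=N^{2/3}(\lambda_1-\lambda_k)$ and $a_{N,k}=(\Delta_N+d_{N,k})^{-1}$, where $\Delta_N>0$ is chosen so that $\sum_ka_{N,k}=\beta N^{1/3}$. Condition a centered Gaussian vector $y$ with variances $a_{N,k}$ on $\|y\|^2=\beta N^{1/3}$. Then $\beta^{-1/2}N^{1/3}y$ has the spherical Gibbs law in the eigenbasis. So $\sM_N^\sph$ is the law of $(y^1,y^2)/\beta$.

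Let $\Xi_N=\sum_{k\ge2}d_{N,k}^{-1}-N^{1/3}$ and $v_N=(d_{N,k}^{-1})_{k\ge2}$. By \cite[Proposition 4.1]{DH}, $(\Xi_N,v_N)$ converges in law in $\R\times\ell^2$ to its Airy counterpart. The proof of that proposition shows that the root $\Delta$ of
\[
 \xi+\frac1\Delta-\sum_{k\ge2}\frac{\Delta v_k^2}{1+\Delta v_k}=0,
\]
and the sequence $(1/\Delta,(v_k/(1+\Delta v_k))_{k\ge2})\in\ell^2$, are continuous in $(\xi,v)$ on the open set where the root exists. Taking $\xi=\Xi_N-N^{1/3}(\beta-1)$ shows that $a_N$ converges in law in $\ell^2$ to the sequence $a$ of Definition~\ref{d:limit}. By \cite[Lemma 4.7]{DH}, $\ell^2$ convergence of the variances implies convergence of the conditioned laws of $(y^1,y^2)$. Hence $\sM_N^\sph$ converges in law to $\fP_b$.

\smallskip
\emph{Step 2: the two-replica kernel.} Let $\hat Z=e^{-N\beta^2/4}Z^\sph$ and
\[
 G=\{\lambda_1\le2+N^{-2/3}\log N,\ \hat Z\ge1/N\}.
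\]
Landon \cite[Theorem 1.2]{Lan} shows that $(\log\hat Z+\frac1{12}\log N)/\sqrt{\log N}$ is tight in our range of $\beta$. Since $N^{2/3}(\lambda_1-2)$ is also tight, $\PP(G)\to1$.

For $x,x'$ on the sphere with overlap $q$, define $\cK(q)=\E[\one_Ge^{\beta H(x)+\beta H(x')}(Z^\sph)^{-2}]$. Rotational invariance and a Gaussian change of measure give
\[
 \cK(q)=e^{N\beta^2q^2/2}k(q),\qquad k(q)=\E\,\varphi\big(\bW+\beta(1+q)e_1e_1^\top+\beta(1-q)e_2e_2^\top\big),
\]
where $\varphi=\one_G\hat Z^{-2}\le N^2$. Changing $q$ by at most $1/N$ shifts two Gaussian entries by $O(N^{-1/2})$ standard deviations. Truncating these entries at $N^{1/4}$ standard deviations gives
\begin{equation}\label{e:kreg}
 k(q')=(1+O(N^{-1/4}))\,k(q)+O(e^{-c\sqrt N}),\qquad |q-q'|\le1/N .
\end{equation}

Let $q_0=N^{-1/3}\log N$. We claim that
\begin{equation}\label{e:ktail}
 k(q)\le N^2e^{-cN|q|^3},\qquad |q|\ge q_0 .
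\end{equation}
By symmetry take $q>0$, and let $t=\beta(1+q)$, so that $t-1\asymp q$. Dropping the second spike can only lower the top eigenvalue. Tridiagonalize $\bW$ while fixing $e_1$ \cite{DE}. The entries are then independent. The diagonal ones are $\cN(0,2/N)$, and the $j$th off-diagonal one is $N^{-1/2}$ times the norm of a standard Gaussian vector in $\R^{N-j}$, so its mean is at least $1-2j/N$.

The vector $z_j=t^{1-j}$ has $\|z\|^2\asymp1/q$ and $(t-1/t)\|z\|^2\le t$. Therefore
\[
 \E\big((\bW+te_1e_1^\top)z,z\big)\ge\Big(t+\frac1t-\frac C{Nq}\Big)\|z\|^2\ge(2+cq^2)\|z\|^2 .
\]
This quadratic form is a function of standard Gaussians with Lipschitz constant $O((Nq)^{-1/2})$. If the top eigenvalue is at most $2+N^{-2/3}\log N$, the form lies at least $cq$ below its mean. Gaussian concentration gives \eqref{e:ktail}.

\smallskip
\emph{Step 3: the cube.} For $j\ge0$ let $\bfm_j=N^{-j/3}\la\sigma^{\otimes j}\ra$, and define $\bfm_j^\sph$ likewise. Then $\|\bfm_j\|^2$ is the $j$th moment of $\sM_N$. Let $p_N$ be the mass function of the overlap of two uniform points of the cube, and $p_N^\sph$ its density for the sphere. A point of the cube and a uniform point of the sphere also have overlap density $p_N^\sph$. Expanding the square, as in \cite[\S3.2]{DH}, we get
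\begin{equation}\label{e:hilbert}
 \E\,\one_G\Big\|\frac Z{Z^\sph}\bfm_j-\bfm_j^\sph\Big\|^2=\sum_qp_N(q)\cK(q)(N^{1/3}q)^j-\int p_N^\sph(q)\cK(q)(N^{1/3}q)^j\,\de q .
\end{equation}

Both $p_N$ and $p_N^\sph$ are at most $C\sqrt Ne^{-Nq^2/2}$, and $N(\beta^2-1)q^2=o(N|q|^3)$ for $|q|\ge q_0$. By \eqref{e:ktail}, this range contributes $N^{-\infty}$. For lattice points $|q|\le2q_0$ and $|q'-q|\le1/N$, Stirling's formula gives
\[
 p_N(q)e^{N\beta^2q^2/2}=(1+O(N^{-1/4}))\,\frac2N\,p_N^\sph(q')e^{N\beta^2q'^2/2}.
\]
Combine this with \eqref{e:kreg} and $\int p_N^\sph\cK=\PP(G)\le1$. We find that \eqref{e:hilbert} is $O(N^{-1/4}\log^jN)$.

The case $j=0$ shows that $Z/Z^\sph\to1$ in probability. All moments of $\sM_N$ are tight by Theorem~\ref{t:tail}. So the moments of $\sM_N$ and $\sM_N^\sph$ differ by $o(1)$ in probability. In any joint subsequential limit, the two measures therefore have the same moments. By Theorem~\ref{t:tail}, the first has a finite exponential moment almost surely. Hence they coincide.
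\end{proof}

\subsection{Deduction of the general limit}

\begin{proof}[Proof of Theorem~\ref{t:main}(a)]
Choose $\beta=\beta_N$ so that $P_N'=\cN(0,\beta^2/N)$ has $c_2(P_N')=c_2(P_N)$. Then $\beta^2=c_2+O(1/N)$, so $N^{1/3}(\beta-1)\to b$. Both laws are admissible for some $\delta$.

Consider the sequence $x_k=N^{1/3}R_{2k-1,2k}$, which is i.i.d.\ with law $\sM_N$ given the couplings. Under $P_N'$, Proposition~\ref{p:gauss} shows that it converges in law to a sequence that is i.i.d.\ with law $\fP_b$ given $\chi$. By Theorem~\ref{t:tail}, its mixed moments converge as well, and the limit is determined by its moments. By Theorem~\ref{t:compare}, the mixed moments under $P_N$ have the same limits. So the sequence has the same limit law under $P_N$.

Theorem~\ref{t:tail} gives $\sup_N\E\int x^4\,\de\sM_N<\infty$. This makes the laws of $\sM_N$ relatively compact in $\cW_2$; see the proof of \cite[Lemma 3.3]{DH}. By uniqueness in de Finetti's theorem, every limit point equals $\Law(\fP_b)$.
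\end{proof}

\subsection{Recovering the temperature from the limit}\label{ss:singular}

\begin{proof}[Proof of Proposition~\ref{p:singular}]
We read $b$ off the growth of the Laplace transform of $\fP_b$. Fix $\chi$ and $b$; constants may depend on both.

Let $y^1,y^2$ be independent \emph{unconditioned} Gaussian sequences as in Definition~\ref{d:limit}, and let $y^\pm=(y^1\pm y^2)/\sqrt2$. Write $Y^1,Y^2,Y^\pm$ for the corresponding centered sums of squares, and let $Q=\sum_ky_k^1y_k^2$. Then
\[
 Y^1+Y^2=Y^++Y^-,\qquad Y^1-Y^2=2\sum_ky_k^+y_k^-,\qquad Q=\tfrac12(Y^1+Y^2)-Y^- .
\]
Let $A_\eps=\{|Y^1|,|Y^2|\le\eps\}$, so that $\PP(A_\eps)\asymp\eps^2$. The law of $Q$ given $A_\eps$ tends to $\fP_b$ as $\eps\downarrow0$. Indeed, the finite-dimensional marginals converge by continuity of the densities $p_n$. Also, $Y$ with its $k$th summand removed has a density bounded uniformly in $k$. Hence $\E[(y_k^1)^2\mid A_\eps]\le Ca_k$, and by sign symmetry the tails of the series $Q$ are uniformly small in $L^2$.

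Put $\cZ(u)=\E e^{-uY^-}=\prod_ke^{ua_k}(1+2ua_k)^{-1/2}$. Let $\PP_u$ be the law tilted by $e^{-uY^-}$; the tilt only changes the variance of $y_k^-$ to $a_k/(1+2ua_k)$. Then
\begin{equation}\label{e:tilt}
 \E[e^{uQ}\mid A_\eps]=e^{O(u\eps)}\cZ(u)\,\frac{\PP_u(A_\eps)}{\PP(A_\eps)},\qquad
 M_u:=(\log\cZ)'(u)=\sum_k\frac{2ua_k^2}{1+2ua_k}.
\end{equation}
Since $a_k\asymp k^{-2/3}$, we have $M_u\asymp\sqrt u$ for large $u$.

Let $v,v'\in\R^3$ be the first three coordinates of $y^+$ and $y^-$. The equations $Y^1=Y^2=0$ read $|v|^2=r$ and $(v,v')=z$, where $r$ and $z=-\sum_{k>3}y_k^+y_k^-$ do not involve $v$. Under $\PP_u$, the variable $r$ has mean $M_u+O(1)$ and bounded variance. The variable $z$ is independent of $v'$ and has second moment at most $M_u/(2u)$.

The map $v\mapsto(|v|^2,(v,v'))$ sends Lebesgue measure to the measure with density $\pi|v'|^{-1}\one\{z^2<r|v'|^2\}$ at $(r,z)$. As $|v'|^{-1}$ has mean $O(\sqrt u)$, we get $\PP_u(A_\eps)\le C\sqrt u\,\eps^2$. For large $u$, the event
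\[
 \{M_u/2\le r\le2M_u,\quad z^2\le M_u/u,\quad 3/u\le|v'|^2\le1\}
\]
has probability at least $c$. On it, $z^2\le\frac23r|v'|^2$, and the density of $v$ near the sphere $|v|^2=r$ is at least $ce^{-CM_u}$. So $\PP_u(A_\eps)\ge e^{-C\sqrt u}\eps^2$ for small $\eps$. The upper bound at $2u$ gives the uniform integrability needed to let $\eps\downarrow0$ in \eqref{e:tilt}. We conclude that
\begin{equation}\label{e:growth}
 \log\int e^{ux}\,\fP_b(\de x)=\int_0^uM_s\,\de s+O(\sqrt u).
\end{equation}
In particular $\fP_b\ne\delta(0)$.

By Definition~\ref{d:limit}, $M_s=b-\Psi(\Delta+2s)$. Let $\Psi_0$ be the deterministic function obtained from $\Psi$ by replacing $d_k$ with $t_k$. The rigidity estimate of Landon and Sosoe \cite{LS}, in the form \cite[(2.2)]{DH}, gives $\PP(|\chi_k-t_k|>k^{1/4})\le Ck^{-7/6}\log k$ for large $k$. So almost surely $d_k-t_k=O(k^{1/4})$. By dominated convergence,
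\[
 \Psi(\Delta+2s)-\Psi_0(2s)=\sum_k\frac{t_k-d_k-\Delta}{(\Delta+2s+d_k)(2s+t_k)}\longrightarrow0\qquad(s\to\infty).
\]
With \eqref{e:growth}, this shows that almost surely
\[
 b=\lim_{u\to\infty}\frac1u\Big(\log\int e^{ux}\,\fP_b(\de x)+\int_0^u\Psi_0(2s)\,\de s\Big).
\]
The right side is one fixed measurable function of the measure, so the laws are mutually singular.
\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{c:sk}]
Both $|\tanh x-x|$ and $\tanh^4x$ are at most $x^2\min(|x|,1)$. By dominated convergence, $c_1\to0$, $c_4\to0$, $c_2\to\beta^2$ and $\partial_\beta c_2\to2\beta$, locally uniformly in $\beta$. Hence $\beta_N^*\to1$, and (b) follows from Theorem~\ref{t:main}(a).

Now let $\beta=1$. Since $x^2-\tanh^2x\asymp x^2\min(x^2,1)$,
\[
 0\le1-c_2\asymp N^{-1}\E\big[\xi^4;|\xi|\le\sqrt N\big]+\E\big[\xi^2;|\xi|>\sqrt N\big].
\]
Under \eqref{e:83}, integration by parts shows that both terms are $o(N^{-1/3})$. Then Theorem~\ref{t:main}(a) applies with $b=0$.

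The second term is at least $N\PP(|\xi|>\sqrt N)$. So if \eqref{e:83} fails, then $N^{1/3}(c_2-1)\to2b\in[-\infty,0)$ along a subsequence. By Theorem~\ref{t:main}, along this subsequence $\sM_N$ converges in law to $\fP_b$, or to $\delta(0)$ if $b=-\infty$. By Proposition~\ref{p:singular}, neither has the law of $\fP_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:levy}]
In (a) we have $c_1=0$, and for $k=2,4$,
\[
 c_k=\alpha\beta^\alpha\int_{\beta N^{-1/\alpha}}^\infty\tanh^k(x)\,x^{-1-\alpha}\,\de x .
\]
The integrals converge at zero because $\alpha<2$. So $\beta_N^*$ has a finite positive limit, $c_4/c_2$ has a limit below one, and $\beta\,\partial_\beta\log c_2\to\alpha$ locally uniformly. Hence $N^{1/3}(c_2-1)\to2b$.

In (b), $c_k=d\,\E\tanh^k(\beta\xi)$ does not depend on $N$, and $c_4<c_2=1$. Theorem~\ref{t:main}(a) applies in both cases.
\end{proof}

\end{document}
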